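\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the bounds for matrix Kloosterman sums modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound matrix Kloosterman sums by an induction on the size of the matrices that works for every prime power modulus. This gives a short proof of the main estimates of Erd\'elyi, T\'oth and Z\'abr\'adi, in a corrected and sharpened form.
\end{abstract}

\section{Introduction}

In this note we estimate the sums
\[
K_n(A,B;q)=\sum_{X\in GL_n(R)}\varphi(X),\qquad \varphi(X)=e\bigl(\Tr(AX+X^{-1}B)/q\bigr),
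\]
where $q=p^k$ is a prime power, $R=\Z/q\Z$, $A,B\in R^{n\times n}$ and $e(t)=e^{2\pi it}$. We put $K_0=1$. For $n=1$ these are Kloosterman's sums, and for larger $n$ they appear in the equidistribution of rational points on expanding horospheres \cite{ELS}.

Erd\'elyi and T\'oth \cite{ET} treated prime moduli using Bruhat decompositions and \'etale cohomology. For $k>1$, Erd\'elyi, T\'oth and Z\'abr\'adi \cite{ETZ} apply stationary phase in all $n^2$ variables. They then count the solutions of $XAX\equiv B \pmod p$ by Jordan type, lift them through Sylvester's equation and, for odd $k$, estimate Gauss sums of matrices. We avoid all these steps by sorting the matrices $X$ according to their first column. The only outside result in our proof of the upper bounds is the case $n=1$, due to Weil \cite{Weil} for $k=1$ and to Sali\'e \cite{Salie} for $k>1$: if $b$ is a unit, then
\begin{equation}\label{eq:classical}
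|K_1(a,b;q)|\le\gamma\sqrt q,\qquad\text{where $\gamma=2$ for odd $p$ and $\gamma=2\sqrt2$ for $p=2$.}
\end{equation}

We now state the results. The substitutions $X\mapsto X^{-1}$ and $X\mapsto gXh$, with $g,h\in GL_n(R)$, give
\[
K_n(A,B;q)=K_n(B,A;q)=K_n(hAg,g^{-1}Bh^{-1};q).
\]
So if $A$ and $B$ are not both zero modulo $p$, we may assume that
\[
Bv=v,\qquad\text{where } v=(1,0,\dots,0)^T,
\]
and if one of them is invertible we may assume in addition that $B$ is.

For $0\le j\le k$ let $S_j$ be the sum of $\varphi(X)$ over those $X$ for which $\gcd(x_{21},\dots,x_{n1},q)=p^j$. Thus $K_n(A,B;q)=S_0+\dots+S_k$. By a \emph{cell} we mean a set of the form
\[
\{X\in GL_n(R)\mid X|_U=X_0|_U\},
\]
where $X_0\in GL_n(R)$ and $U\subset R^n$ is spanned by two vectors that are independent modulo $p$. Finally let $l=\lfloor k/2\rfloor$, $w_0=1$, and
\[
w_r=p^{-r}\max_{a\in\Z}\#\{c \bmod p^r\mid ac^2\equiv1 \bmod p^r\}\qquad(r\ge1).
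\]
The main step is the following reduction.

\begin{pro}\label{pro:red}
Assume that $n>1$ and $Bv=v$.
\begin{enumerate}
\item $S_k$ is either $0$ or $q^{n-1}K_1(a_{11},1;q)K_{n-1}(A',B';q)$, where $A',B'$ are obtained from $A,B$ by deleting the first row and column.
\item If $j<k$, then $S_j$ equals the sum of $\varphi$ over a disjoint union of at most
\[
w_{\min(j,l)}\,(1-p^{1-n})\,q^{n+1}
\]
cells.
\end{enumerate}
\end{pro}

The sum over a cell is in turn controlled by Kloosterman sums of size $n-2$. Let $M_n$ be the maximum of $|K_n(A,B;q)|$ over all $A$ and all invertible $B$.

\begin{pro}\label{pro:cell}
A cell $\Omega$ has $q^{2n-4}\,\#GL_{n-2}(R)$ elements. If $B$ is invertible, then
\[
\Bigl|\sum_{X\in\Omega}\varphi(X)\Bigr|\le q^{2n-4}M_{n-2}.
\]
\end{pro}

These two propositions lead to the main theorem. Let $\delta_n=0$ for even $n$ and $\delta_n=1$ for odd $n$.

\begin{thm}\label{thm:main}
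Let $p$ be any prime, let $n>1$, and suppose that $A$ or $B$ is nonzero modulo $p$.
\begin{enumerate}
\item If $k=1$, then
\[
|K_n(A,B;p)|\le\begin{cases}
2p^{n^2-n+1}&\text{in all cases,}\\
4p^{(3n^2-\delta_n)/4}&\text{if }\gcd(\det A,\det B,p)=1.
\end{cases}
\]
\item If $k>1$, then
\[
|K_n(A,B;q)|\le\begin{cases}
3q^{n^2-n+1}&\text{in all cases,}\\
2^nq^{3n^2/4}&\text{if }\gcd(\det A,\det B,p)=1.
\end{cases}
\]
For odd $n$ the last bound improves to $2^{n-1}\gamma\, q^{(3n^2-1)/4}$.
\end{enumerate}
\end{thm}

The same reduction shows that the exponent $(3n^2-\delta_n)/4$ cannot be lowered. (For odd $n$ take $p$ odd and $k$ even below, so that $K_1(1,1;q)=2\sqrt q\cos(4\pi/q)$ by \cite{Salie}.)

\begin{pro}\label{pro:sharp}
For fixed $n$ and $p\to\infty$ we have, uniformly in $k\ge1$,
\[
\frac{K_n(I,I;q)}{q^{(3n^2-\delta_n)/4}}=\begin{cases}
1+O(1/p)&\text{if $n$ is even,}\\
K_1(1,1;q)/\sqrt q+O(1/p)&\text{if $n$ is odd.}
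\end{cases}
\]
\end{pro}

\begin{rem}
Theorem \ref{thm:main} corresponds to \cite[Theorem 1.9]{ETZ}, parts of which are false as printed. (We refer to the arXiv text.) The precise relation is as follows.
\begin{enumerate}
\item The general bound stated there for $k>1$ is $2^np^{kn^2-\lceil k/2\rceil n}$. Unless $n=2$ and $k$ is odd, we have $k(n-1)\ge\lceil k/2\rceil n$, so this follows from Theorem \ref{thm:main}. In the excepted case it reads $4q^3/p$, which contradicts Proposition \ref{pro:sharp}.

\item The bound stated there for $k>1$ in the invertible case is $2^np^{kn^2-\lceil k/2\rceil n^2}$, which also contradicts Proposition \ref{pro:sharp}. Two corrections are needed. The argument in \cite{ETZ} leads to $\lceil k/2\rceil n^2/2$ in place of $\lceil k/2\rceil n^2$. Also, for odd $k$ it uses $p^{n^2-\rho}$ for the absolute value of a Gauss sum of rank $\rho$, which should be $p^{n^2-\rho/2}$. With these changes that argument gives $2^nq^{3n^2/4}$ for odd $p$. We prove this bound for all $p$.

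\item For $k=1$, three bounds are quoted there from \cite{ET} without proof. The first two are contained in Theorem \ref{thm:main}. The third, $4p^{n^2/2}$ for $AB^{-1}$ regular semisimple, fails for $B=\diag(1,2)$, $A=B^{-1}$ and large $p$, since then the sum is $K_2(I,I;p)$. The result meant is \cite[Theorem 1.7]{ET}, which gives $2^np^{n^2/2}$ when $AB$ is invertible and regular semisimple. We neither use nor reprove that result.
\end{enumerate}
\end{rem}

Proposition \ref{pro:red} is proved in Section \ref{sec:red}. Section \ref{sec:background} contains an estimate for the weights $w_r$ and the proof of Proposition \ref{pro:cell}. Theorem \ref{thm:main} and Proposition \ref{pro:sharp} are deduced in Section \ref{sec:bounds}.

Bounds for $k>1$ similar to those of \cite{ETZ} were found independently by El-Baz, Lee and Str\"ombergsson \cite[Section 5]{ELS}, also by way of matrix Gauss sums. The closest predecessor of our method is the recursion from size $n$ to sizes $n-1$ and $n-2$ over a finite field. For scalar matrices, whose sums were first studied by Hodges \cite{Hodges}, it is found in \cite{Kim} and \cite[Theorem 1.4]{ET}, and \cite[Section 2]{ET} extends it to matrices with a single eigenvalue. Averaging over a unipotent subgroup is used there too. Our other averaging is the classical stationary phase argument, as in \cite[Section 2]{ETZ}, applied in just one variable. What we add is that the recursion persists as an inequality for arbitrary $A$ and over $\Z/p^k\Z$.

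\section{Reduction to smaller matrices}\label{sec:red}

We prove the two parts of Proposition \ref{pro:red} in turn.

\subsection{The case $j=k$}

Here $X=\left(\begin{smallmatrix}c&b\\0&Y\end{smallmatrix}\right)$ with $c\in R^*$, $Y\in GL_{n-1}(R)$ and an arbitrary row vector $b$. Since $Bv=v$, the matrix $B$ is also block upper triangular, and so
\[
\Tr(AX+X^{-1}B)=(a_{11}c+c^{-1})+\Tr(A'Y+Y^{-1}B')+b\,(a_{21},\dots,a_{n1})^T.
\]
The sums over $c$, $Y$ and $b$ separate, and the last one is $0$ or $q^{n-1}$. This is the first part.

\subsection{The case $j<k$}

Let $f$ be a row vector with $(vf)^2=0$. Then $(I+vf)^{-1}=I-vf$, and $Bv=v$ gives
\begin{equation}\label{eq:shift}
\varphi\bigl(X(I+vf)\bigr)=\varphi(X)\,e\bigl(f(AXv-X^{-1}v)/q\bigr).
\end{equation}
We average this identity over two families of vectors $f$. Write $u=Xv$ for the first column of $X$ and $c$ for its first entry, and put $r=\min(j,l)$.

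\emph{First averaging.} Suppose that $r\ge1$. Then $Xv\equiv cv\pmod{p^r}$, so $c$ is a unit and $X^{-1}v\equiv c^{-1}v\pmod{p^r}$. Take $f=p^{k-r}t\,v^T$, which is allowed because $2r\le k$. The substitution $X\mapsto X(I+vf)$ multiplies $u$ by $1+p^{k-r}t$, so it preserves $j$ and the class of $c$ modulo $p^r$. By \eqref{eq:shift} it multiplies $\varphi(X)$ by $e(t(a_{11}c-c^{-1})/p^r)$. Averaging over $t$ modulo $p^r$, we may therefore restrict the sum $S_j$ to those $X$ for which
\[
a_{11}c^2\equiv1\pmod{p^r}.
\]
For $r=0$ this condition is vacuous. In either case at most $w_rq$ values of $c$ remain. The other entries of $u$ can be chosen in $(1-p^{1-n})p^{(k-j)(n-1)}$ ways.

\emph{Second averaging.} Now fix $u$, and let $f$ run over the row vectors with $fv=0$. The substitution $X\mapsto X(I+vf)$ preserves $u$ and the class of $X^{-1}v$ modulo $Rv$. Averaging \eqref{eq:shift} over $f$, we may restrict the sum further to those $X$ for which
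\begin{equation}\label{eq:condition}
X^{-1}v\equiv Au\pmod{Rv}.
\end{equation}

\emph{Counting cells.} Choose a vector $y$, depending only on $u$, such that $u$ and $y$ are independent modulo $p$ and
\[
v\equiv p^jy\pmod{Ru}.
\]
If $j=0$ we take $y=v$. If $j>0$ we write $u=cv+p^ju'$, where $u'$ has first entry $0$ and is nonzero modulo $p$, and take $y=-c^{-1}u'$.

Put $z=X^{-1}y$. Since $X^{-1}u=v$, condition \eqref{eq:condition} is equivalent to
\[
p^jz\equiv Au\pmod{Rv}.
\]
This leaves $q$ values for the first entry of $z$ and at most $p^j$ values for each of the others. For given $u$ and $z$, the invertible matrices with $Xv=u$ and $Xz=y$ form a cell, if there are any, because $v$ and $z$ are then independent modulo $p$. These cells are disjoint, and their number is at most
\[
w_rq\cdot(1-p^{1-n})p^{(k-j)(n-1)}\cdot qp^{j(n-1)}=w_r(1-p^{1-n})q^{n+1}.
\]
This completes the proof of Proposition \ref{pro:red}.\qed

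\section{Technical background}\label{sec:background}

\subsection{Square roots modulo prime powers}

The sums $S_0,\dots,S_{k-1}$ together involve at most $\sigma(1-p^{1-n})q^{n+1}$ cells, where
\[
\sigma=\sum_{j=0}^{k-1}w_{\min(j,l)}.
\]
For $k=1$ we have $\sigma=1$.

\begin{lem}\label{lem:sigma}
We always have $\sigma\le4$. If $p$ is odd, then $\sigma\le1+4/(p-1)$.
\end{lem}

\begin{proof}
As $k-1\le2l$, we have $\sigma\le1+(w_1+\dots+w_l)+lw_l$. For odd $p$ a unit has at most two square roots modulo $p^r$. Hence $w_r\le2p^{-r}$, and both $w_1+\dots+w_l$ and $lw_l$ are at most $2/(p-1)$.

For $p=2$ a unit has at most four square roots, all odd, so $w_r\le\min(1/2,2^{2-r})$. This gives $\sigma\le1+l\le4$ if $l\le3$, and $\sigma\le3+(l-1)2^{2-l}\le4$ if $l\ge3$.
\end{proof}

\subsection{Sums over cells}

\begin{proof}[The proof of Proposition \ref{pro:cell}]
The cell is a coset $X_0H$, where $H$ is the group of invertible matrices fixing $U$ pointwise. In a basis extending one of $U$, the elements of $H$ are $\left(\begin{smallmatrix}I_2&*\\0&h\end{smallmatrix}\right)$ with $h\in GL_{n-2}(R)$. This gives the size of the cell.

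Let $B$ be invertible and put $U'=B^{-1}X_0U$. The modules $U$ and $U'$ have a common free complement $W$. Indeed, a vector space is never the union of two proper subspaces, so modulo $p$ we can adjoin to both a vector lying in neither, and do so $n-2$ times. Any lifts of these vectors span a suitable $W$.

Write matrices in blocks with respect to $R^n=U\oplus W$. The matrices $\diag(I_2,h)$ form a subgroup of index $q^{2n-4}$ in $H$. For $X\in\Omega$ we have
\[
\Bigl|\sum_{h\in GL_{n-2}(R)}\varphi\bigl(X\diag(I_2,h)\bigr)\Bigr|=|K_{n-2}(A_X,B_X;q)|,
\]
where $A_X$ and $B_X$ are the lower right blocks of $AX$ and $X^{-1}B$. Now $X^{-1}B$ maps $U'$ onto $U$, so it maps $W$ onto a complement of $U$. This means that $B_X$ is invertible, and hence each of the $q^{2n-4}$ cosets contributes at most $M_{n-2}$.
\end{proof}

\section{The proofs of the bounds}\label{sec:bounds}

\subsection{The proof of Theorem \ref{thm:main} for general $A$ and $B$}

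We assume that $Bv=v$ and estimate all the sums in Proposition \ref{pro:red} trivially. The first part gives $|S_k|\le(1-1/p)q^{n^2-n+1}$. For the cells, note that
\[
(1-p^{1-n})\,\#GL_{n-2}(R)\le(1-1/p)\,q^{(n-2)^2},
\]
where $1-1/p$ comes from the first factor if $n=2$ and from the second if $n>2$. Since $(n+1)+(2n-4)+(n-2)^2=n^2-n+1$, we obtain
\[
|K_n(A,B;q)|\le(1-1/p)(\sigma+1)\,q^{n^2-n+1}.
\]
For $k=1$ the constant is less than $2$. In general, by Lemma \ref{lem:sigma}, it is at most $5/2$ for $p=2$ and at most $2+2/p<3$ for odd $p$.\qed

\subsection{The proof of Theorem \ref{thm:main} in the invertible case}

We have to bound $M_n$. If $B$ is invertible and $Bv=v$, then $B'$ is invertible too. So Propositions \ref{pro:red} and \ref{pro:cell} give, for $n\ge2$,
\[
M_n\le\sigma(1-p^{1-n})q^{3n-3}M_{n-2}+q^{n-1}M_1M_{n-1}.
\]
In terms of $m_n=M_n/q^{(3n^2-\delta_n)/4}$ this reads
\begin{equation}\label{eq:recursion}
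m_n\le\sigma(1-p^{1-n})\,m_{n-2}+q^{-\lfloor n/2\rfloor}m_1m_{n-1}.
\end{equation}
Here $m_0=1$, and $m_1\le\gamma$ by \eqref{eq:classical}.

First let $k>1$. We show by induction that $m_n\le2^n$ for even $n$ and $m_n\le2^{n-1}\gamma$ for odd $n$. Using $\sigma\le4$, $q\ge p^2$ and $\gamma^2/4\le p$ in \eqref{eq:recursion}, we get
\begin{align*}
m_n&\le2^n\bigl(1-p^{1-n}+p^{-n}\gamma^2/4\bigr)\le2^n&&\text{for even $n$,}\\
m_n&\le2^{n-1}\gamma\bigl(1-p^{1-n}+p^{1-n}\bigr)=2^{n-1}\gamma&&\text{for odd $n$.}
\end{align*}
Since $\gamma\le2q^{1/4}$, we have $M_n\le2^nq^{3n^2/4}$ in both cases.

Now let $k=1$, so that $\sigma=1$ and $m_1\le\min(\gamma,(p-1)/\sqrt p)\le2$. We show by induction that $m_n\le4$. If this holds for all smaller indices, then applying \eqref{eq:recursion} to $n,n-2,\dots$ gives
\[
m_n\le\max(1,m_1)+4m_1\sum_{i\ge1}p^{-i}=\max(1,m_1)+\frac{4m_1}{p-1}.
\]
The right side is at most $1+2\sqrt2$ for $p=2$, at most $2\sqrt3$ for $p=3$, and at most $4$ for $p\ge5$. Hence $m_n\le4$.\qed

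\subsection{The sum $K_n(I,I;q)$}

\begin{proof}[The proof of Proposition \ref{pro:sharp}]
Let $A=B=I$, $n\ge2$ and $p$ be odd. We compute $S_0$ exactly. There are $(1-p^{1-n})q^n$ first columns $u$ with $j=0$, and \eqref{eq:condition} says that $X^{-1}v=u+tv$ for one of the $q$ elements $t\in R$. Thus $Xv=u$ and $Xu=v-tu$. In a basis beginning with $v,u$, the corresponding cell consists of all the matrices
\[
\begin{pmatrix}T&*\\0&Y\end{pmatrix},\qquad T=\begin{pmatrix}0&1\\1&-t\end{pmatrix},\quad Y\in GL_{n-2}(R).
\]
Since $\Tr(T+T^{-1})=0$, it follows that
\[
S_0=(1-p^{1-n})q^{3n-3}K_{n-2}(I,I;q).
\]
The other sums satisfy
\[
|S_1|+\dots+|S_k|\le\bigl((\sigma-1)m_{n-2}+q^{-\lfloor n/2\rfloor}m_1m_{n-1}\bigr)\,q^{(3n^2-\delta_n)/4}.
\]
The factor in parentheses is $O(1/p)$ by Lemma \ref{lem:sigma} and the bounds for $m_i$ above. So the normalized sums of sizes $n$ and $n-2$ differ by $O(1/p)$, and the claim follows by descending to size $0$ or $1$.
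\end{proof}

\end{document}
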